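\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\valpha}{\vect{\alpha}}
\newcommand{\vrho}{\vect{\rho}}
\newcommand{\vnu}{\vect{\nu}}
\newcommand{\vell}{\vect{\ell}}
\newcommand{\vone}{\vect{1}}
\newcommand{\vzero}{\vect{0}}
\newcommand{\vG}{\vect{G}}
\newcommand{\vJ}{\vect{J}}
\newcommand{\vm}{\vect{m}}
\newcommand{\vn}{\vect{n}}
\newcommand{\vr}{\vect{r}}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{ass}[defn]{Assumption}

\newcommand{\qed}{\hfill $\square$}
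\newenvironment{proof}{\noindent {\bf Proof }}{\qed\par\vspace{0.25\baselineskip}}

\begin{document}

\title{One martingale: a short proof for Markov-modulated Brownian
  motion with a sticky boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Latouche and Nguyen obtained the stationary distribution of a
  Markov-modulated Brownian motion (MMBM) with a sticky boundary by
  passing to the limit in a family of fluid queues. We give a short,
  direct proof of their theorem. We write It\^o's formula once, for a
  matrix exponential of the level, and we substitute three matrices in
  it. This determines all the characteristics of a regeneration
  interval. The proof involves no approximation, no time reversal and
  no Jordan chains, and it assumes no earlier result about MMBMs.
\end{abstract}

\section{Introduction}
\label{s:intro}

A storage system that has run empty may be slow to start again. In
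Brownian models, one accounts for this by making level zero {\em
  sticky}, a boundary behavior that goes back to
Feller~\cite{felle52}. Harrison and Lemoine~\cite{hl81} obtain it from
regulated Brownian motion by a change of clock, and Latouche and
Nguyen~\cite{ln15} adapt that construction to a Markovian
environment. Their model is the following.

The phase $\{\varphi(t)\}$ is an irreducible Markov chain on $\MM =
\{1, \ldots, m\}$ with generator $Q$, and $\{W(t)\}$ is an independent
standard Brownian motion. The free process, its regulator and the
regulated process are
\[
X(t) = \int_0^t \mu_{\varphi(u)} \, \ud u + \int_0^t
\sigma_{\varphi(u)} \, \ud W(u), \qquad
R(t) = -\inf_{0 \leq u \leq t} X(u),
\]
and $Z(t) = X(t) + R(t)$. Thus $R$ is continuous and grows only when
$Z=0$. Given constants $\omega_i > 0$, let
\[
r_i(t) = \int_0^t \ind\{\varphi(u) = i\} \, \ud R(u), \qquad
V(t) = t + \sum_{i \in \MM} r_i(t)/\omega_i,
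\]
and let $\Gamma$ be the inverse function of $V$. The MMBM with sticky
boundary has level $Y(t) = Z(\Gamma(t))$ and phase $\bar\varphi(t) =
\varphi(\Gamma(t))$. The main result of~\cite{ln15}, Theorem~4.4
there, gives two expressions for the row vector $\vG(x)$ with
components
\begin{equation}
   \label{e:G}
G_j(x) = \lim_{t \rightarrow \infty} \P[Y(t) \leq x, \bar\varphi(t) = j],
\qquad x \geq 0.
\end{equation}

The proof in~\cite{ln15} replaces the MMBM by rapidly oscillating
fluid queues. It expands their return probabilities and sojourn times
as the speed of oscillation grows, and it then calls for tightness and
for the convergence of the stationary distributions. These steps rest
on earlier work, notably Latouche and Nguyen~\cite{ln14,ln13}.

We keep the regeneration epochs of~\cite{ln15} and do without the
fluid queues. Let $\Delta_1, \Delta_2, \ldots$ be exponential timers
with rate $q>0$, independent of each other and of $(W,\varphi)$. Set
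$\theta_0 = 0$ and
\begin{equation}
   \label{e:theta}
\theta_{n+1} = \inf\{t \geq \theta_n + \Delta_{n+1} : Y(t) = 0\}.
\end{equation}
Our central quantity is the matrix $N$ of expected increments of the
$r_j$s between two such epochs. We apply It\^o's formula to
$e^{BZ(t)}$, where $B$ is a matrix. A first choice of $B$ gives $N$,
a second expresses the phase transitions in terms of $N$, and a third
does the same for the sojourn times.

The martingale is of a familiar kind. For scalar exponents, it is
essentially that of Kella and Whitt~\cite{kw92} and Asmussen and
Kella~\cite{ak00}, and martingales built on matrix exponentials of the
level are used by Rogers~\cite{roger94}. The closest argument we know
is in D'Auria {\it et al.}~\cite[Section~5.2]{dikm10}. It concerns the
regulated process, and it finds the unknown boundary vector
of~\cite{ak00} by means of Jordan chains. Here, that step is replaced
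by the cancellation of one matrix factor.

We collect in Section~\ref{s:prelim} the facts about matrices that we
need, with their proofs, and we prove the theorem in
Section~\ref{s:sticky}. In Section~\ref{s:observation}, we compare our
argument with the route through the regulated process, and we conclude
in Section~\ref{s:conclusion}.

\paragraph{Notation}
We write $D = \diag(\mu_i)$, $\Theta = \diag(\sigma_i)$, $\Omega =
\diag(\omega_i)$ and $A = \diag(\omega_i/\sigma_i)$, and $\vone$ is
the column of ones. Inequalities between matrices hold entry by
entry. The row vectors $\vJ(t)$ and $\vr(t)$ have components
$\ind\{\varphi(t) = j\}$ and $r_j(t)$, so that
\begin{equation}
   \label{e:clock}
\vJ \, \ud R = \ud \vr, \qquad
\vJ \, \ud V = \vJ \, \ud t + \ud \vr \, \Omega^{-1}.
\end{equation}
The subscript in $\P_i$ and $\E_i$ is the initial phase. If $\vect{v}$
is a random row vector, $\E[\vect{v}]$ is the {\em matrix} with $i$th
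row $\E_i[\vect{v}]$; for instance, $\E[\vJ(0)] = I$.

\section{Preliminaries}
\label{s:prelim}

Our hypotheses are exactly those of~\cite{ln15}.

\begin{ass}
   \label{a:main}
Every $\sigma_i$ is strictly positive, and $\valpha D \vone < 0$,
where $\valpha$ is the stationary probability vector of $Q$.
\end{ass}

For a square matrix $B$ of order $m$, let
\[
F(B) = \tfrac12 \Theta^2 B^2 + D B + Q.
\]
The theorem is stated in terms of solutions of $F(B) = qI$. Their
existence is well known (Rogers~\cite{roger94},
Asmussen~\cite{asmus95}), but it takes only a few lines if one reduces
the equation to that of a quasi-birth-and-death process, as Nguyen and
Poloni~\cite{np16} do for numerical purposes.

\begin{lem}
   \label{t:U}
For $q \geq 0$, the equation $F(B) = qI$ has an irreducible solution
$U(q)$ with non-negative off-diagonal entries, such that $U(0) \vone =
\vzero$, and $U(q) \vone < \vzero$ if $q>0$.
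\end{lem}

\begin{proof}
With $B = b(P-I)$ and $b>0$, the equation becomes $C_1 P = C_0 + C_2
P^2$, where
\[
C_2 = \tfrac12 b^2 \Theta^2, \qquad C_1 = 2 C_2 - bD, \qquad
C_0 = C_2 - bD + Q - qI.
\]
Take $b$ so large that $C_0 \geq 0$ and that the diagonal matrix $C_1$
has a positive diagonal. Since $(C_0 + C_2) \vone = C_1 \vone - q
\vone$, the map $P \mapsto C_1^{-1}(C_0 + C_2 P^2)$ preserves the set
of stochastic matrices if $q=0$. If $q>0$, it sends sub-stochastic
matrices to non-negative matrices with all row sums less than one. In
either case, Brouwer's theorem gives a fixed point $P$, which is
irreducible because $P \geq C_1^{-1} C_0$ and $Q$ is irreducible.
\end{proof}

Uniqueness will be a by-product of the next section
(Remark~\ref{r:unique}). We write $U = U(0)$. As $\Theta U$ is an
irreducible generator, the system
\begin{equation}
   \label{e:nu}
\vnu \Theta U = \vzero, \qquad \vnu \vone = 1
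\end{equation}
has a unique solution. It is strictly positive and spans the left null
space of $\Theta U$. Finally, we set
\begin{equation}
   \label{e:K}
K = \Theta U \Theta^{-1} + 2 \Theta^{-2} D.
\end{equation}

\begin{lem}
   \label{t:K}
For every scalar $s$,
\begin{equation}
   \label{e:factor}
F(-sI) = \tfrac12 \Theta (sI - K) \Theta \, (sI + U).
\end{equation}
Moreover, $e^{Kx} \geq 0$ for $x \geq 0$, and all eigenvalues of $K$
have strictly negative real parts.
\end{lem}

\begin{proof}
We have $\Theta K \Theta = \Theta^2 U + 2D$, and so $\Theta K \Theta U
= -2Q$. Expanding the right-hand side of (\ref{e:factor}) with these
two relations gives $\frac12 s^2 \Theta^2 - sD + Q$, as claimed.

They also give $(\valpha \Theta K) \Theta U = \vzero$ and $(\valpha
\Theta K) \Theta \vone = 2 \valpha D \vone < 0$, so that
\begin{equation}
   \label{e:alphaK}
\valpha \Theta K = -c \, \vnu \qquad \mbox{for some $c>0$.}
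\end{equation}
The off-diagonal entries of $K$ are non-negative. Hence $e^{Kx} \geq
0$ and
\[
c \, \vnu \int_0^x e^{Ky} \, \ud y = \valpha \Theta (I - e^{Kx})
\leq \valpha \Theta .
\]
Since $\vnu > \vzero$, the function $e^{Ky}$ is integrable on
$[0,\infty)$, which proves the last claim.
\end{proof}

The proportionality in (\ref{e:alphaK}) is noted in
\cite[Section~6]{ln15}, and (\ref{e:factor}) is the usual division of
a matrix polynomial by a linear factor.

\section{The stationary distribution}
\label{s:sticky}

We work in the original time scale, with the filtration generated by
$W$, $\varphi$ and the timers, the latter being known at time~0. The
first lemma contains all the stochastic calculus that we use.

\begin{lem}
   \label{t:ito}
Let $B$ be a matrix such that $e^{Bx}$ is bounded for $x \geq 0$. For
$p \geq 0$ and any bounded stopping time $T$,
\begin{align}
   \nonumber
\E\big[e^{-pV(T)} \vJ(T) e^{BZ(T)}\big] - I
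 & = \E\Big[\int_0^T e^{-pV} \vJ \, (F(B) - pI) \, e^{BZ} \, \ud t\Big] \\
   \label{e:ito}
 & \quad + \E\Big[\int_0^T e^{-pV} \, \ud \vr\Big] (B - p \Omega^{-1}).
\end{align}
\end{lem}

\begin{proof}
The process $S = e^{-pV} e^{BZ}$ is continuous and bounded. By It\^o's
formula,
\[
\ud S = \big( (\tfrac12 \sigma_\varphi^2 B^2 + \mu_\varphi B) \, \ud t
+ B \, \ud R - p I \, \ud V + \sigma_\varphi B \, \ud W \big) S.
\]
The process $\vJ$ has finite variation, and $\ud \vJ = \vJ Q \, \ud t
+ \ud \vn$ where $\vn$ is a martingale. We substitute both expressions
in $\ud (\vJ S) = \vJ \, \ud S + (\ud \vJ) S$. We then use
(\ref{e:clock}), the identities $\mu_\varphi \vJ = \vJ D$ and
$\sigma_\varphi \vJ = \vJ \Theta$, and the fact that $Z=0$ on the
support of $\ud \vr$. This gives
\[
\ud (\vJ S) = \vJ (F(B) - pI) S \, \ud t
+ e^{-pV} \ud \vr \, (B - p \Omega^{-1})
+ \vJ \Theta B S \, \ud W + (\ud \vn) S.
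\]
The last two terms have bounded integrands, so their integrals over
$[0,T]$ have mean zero.
\end{proof}

From now on, $q>0$ is fixed. Let $\tau = \Gamma(\theta_1)$; this is
the first zero of $Z$ at or after time $\Gamma(\Delta_1)$. It is a.s.\
finite: by the law of large numbers, $X(t)/t \rightarrow \valpha D
\vone < 0$, so that $R$ is unbounded and $Z$ has arbitrarily large
zeros. We define
\[
N = \E[\vr(\tau)], \qquad \Phi = \E[\vJ(\tau)], \qquad
M(x) = \E\Big[\int_0^\tau \ind\{Z \leq x\} \, \vJ \, \ud V\Big].
\]
Thus $\Phi_{ij} = \P_i[\bar\varphi(\theta_1) = j]$. The change of
variable $u = V(t)$ shows that $M_{ij}(x)$ is the expected time spent
by $(Y, \bar\varphi)$ in $[0,x] \times \{j\}$ before $\theta_1$,
starting from phase~$i$. In particular, $\vm = M(\infty) \vone$ has
components $\E_i[\theta_1]$.

\begin{lem}
   \label{t:cycle}
We have
\begin{equation}
   \label{e:cycle}
N = (q \Omega^{-1} - U(q))^{-1}, \qquad \Phi = I + NU, \qquad
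M(x) = N \Theta^{-1} H(x)
\end{equation}
for $x \geq 0$, where
\[
H(x) = A^{-1} + 2 (-K)^{-1} (I - e^{Kx}) \Theta^{-1}.
\]
All entries of $N$ are strictly positive, and $\vm$ is finite.
\end{lem}

\begin{proof}
The regulator is constant on $[\Gamma(\Delta_1), \tau]$ and $\Delta_1$
is independent of $(W,\varphi)$. Therefore,
\begin{equation}
   \label{e:N}
N = \E\Big[\int_0^\infty \ind\{V \leq \Delta_1\} \, \ud \vr\Big]
  = \E\Big[\int_0^\infty e^{-qV} \, \ud \vr\Big],
\end{equation}
and $N$ is finite because $\ud r_j \leq \omega_j \, \ud V$. We apply
(\ref{e:ito}) three times, and each time we let $t \rightarrow
\infty$.

\medskip
(a) {\em Take $B = U(q)$, $p = q$ and $T = t$.} The first integral
vanishes and $V(t) \rightarrow \infty$, so that $-I = N (U(q) - q
\Omega^{-1})$. As $U(q) - q \Omega^{-1}$ is the generator of an
irreducible transient chain, $N = \int_0^\infty e^{(U(q) - q
  \Omega^{-1}) y} \, \ud y$ is strictly positive.

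\medskip
(b) {\em Take $B = U$, $p = 0$ and $T = \min(\tau,t)$.} The first
integral vanishes again, and $Z(\tau) = 0$, so that $\Phi - I = NU$.

\medskip
(c) {\em Take $B = -sI$, $p = 0$ and $T = \min(\tau,t)$,} where $s>0$
is so large that $sI + U$ is non-singular. We find that
\[
\Phi - I = L(s) F(-sI) - sN, \qquad \mbox{where} \quad
L(s) = \E\Big[\int_0^\tau e^{-sZ} \vJ \, \ud t\Big].
\]
The monotone limit $L(s)$ is finite, since the other terms in
(\ref{e:ito}) have finite limits and $F(-sI)$ is non-singular by
Lemma~\ref{t:K}. By (b) and (\ref{e:factor}), the equation reads
\[
\tfrac12 L(s) \, \Theta (sI - K) \Theta \, (sI + U) = N (sI + U).
\]
We cancel $sI+U$ and obtain
\[
L(s) = 2 N \Theta^{-1} (sI - K)^{-1} \Theta^{-1}
= \int_0^\infty e^{-sy} \, 2 N \Theta^{-1} e^{Ky} \Theta^{-1} \, \ud y
\]
for all large $s$. By the uniqueness of Laplace transforms,
\[
\E\Big[\int_0^\tau \ind\{Z \leq x\} \, \vJ \, \ud t\Big]
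= 2 N \Theta^{-1} (-K)^{-1} (I - e^{Kx}) \Theta^{-1}.
\]
By (\ref{e:clock}), replacing $\ud t$ with $\ud V$ on the left adds
$N \Omega^{-1} = N \Theta^{-1} A^{-1}$. This gives $M(x)$, and $\vm$
is finite because $e^{Kx} \rightarrow 0$.
\end{proof}

\begin{rem} \em
   \label{r:unique}
The equations obtained in (a) and (b) hold for any solutions of $F(B)
= qI$ and of $F(B)=0$, respectively, such that $e^{Bx}$ is bounded for
$x \geq 0$. Such solutions are therefore unique, being equal to $q
\Omega^{-1} - N^{-1}$ and to $N^{-1}(\Phi - I)$. In~\cite{ln15},
$U(q)$ and $U$ are specified as the solutions with eigenvalues in the
open left half-plane, apart from a simple eigenvalue 0 for $U$. These
have bounded exponentials, and so they are the same matrices as ours.
\end{rem}

To pass from one interval to the limit (\ref{e:G}), we use the
standard limit theorem for regenerative processes
(Asmussen~\cite[Chapter~VI, Theorem~1.2 and
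Corollary~1.4]{asmus03}). It states the following. Suppose that a
right-continuous process is made of i.i.d.\ cycles, and that the cycle
length has a finite mean and a distribution with a non-zero absolutely
continuous component. Then the distribution at time $t$ converges in
total variation, and the limiting probability of a set is the expected
time spent in it during a cycle, divided by the mean cycle length.

\begin{thm}[Latouche and Nguyen]
   \label{t:main}
Under Assumption~\ref{a:main}, the distribution of $(Y(t),
\bar\varphi(t))$ converges in total variation, whatever the initial
phase. For every $q>0$, the limit is given by
\begin{equation}
   \label{e:Grho}
\vG(x) = \gamma_\rho \, \vrho \, (q A^{-1} - \Theta U(q))^{-1}
\big(A^{-1} + 2 (-K)^{-1} (I - e^{Kx}) \Theta^{-1}\big),
\end{equation}
where $\gamma_\rho = (\vrho \vm)^{-1}$, and where $\vrho$, the
stationary distribution of $\{\bar\varphi(\theta_n)\}$, is the unique
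solution of
\begin{equation}
   \label{e:rho}
\vrho \, (q A^{-1} - \Theta U(q))^{-1} \Theta U = \vzero, \qquad
\vrho \vone = 1.
\end{equation}
In a form free of $q$,
\begin{equation}
   \label{e:Gnu}
\vG(x) = \gamma_\nu \, \vnu
\big(A^{-1} + 2 (-K)^{-1} (I - e^{Kx}) \Theta^{-1}\big),
\end{equation}
with $\vnu$ defined by (\ref{e:nu}) and $\gamma_\nu = (\vnu (A^{-1} +
2 (-\Theta K)^{-1}) \vone)^{-1}$.
\end{thm}

\begin{proof}
Each $\Gamma(\theta_n)$ is a finite stopping time at which $Z=0$.
After such a time, $Z$ and the increments of $V$ are obtained from
$\varphi$ and the increments of $W$ in the same way as after time~0.
By the strong Markov property of $(W,\varphi)$, the process $(Y,
\bar\varphi)$ thus starts afresh at $\theta_n$, from level 0 and phase
$\bar\varphi(\theta_n)$. These phases form a Markov chain with
transition matrix $\Phi$.

Let $\mathcal{E}_j = \{Y(\Delta_1) = 0, \bar\varphi(\Delta_1) = j\}$.
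On this event, $\theta_1 = \Delta_1$ and $\bar\varphi(\theta_1) = j$.
By (\ref{e:clock}) and (\ref{e:N}),
\[
\P_i[\mathcal{E}_j]
= \E_i\Big[\int_0^\infty q e^{-qV} \ind\{Z = 0, \varphi = j\} \, \ud V\Big]
\geq q N_{ij}/\omega_j > 0.
\]
Hence $\Phi$ is strictly positive, and it has a unique stationary
vector $\vrho > \vzero$. Since $\Phi - I = NU$ and
\begin{equation}
   \label{e:NTheta}
N \Theta^{-1} = (q A^{-1} - \Theta U(q))^{-1},
\end{equation}
the system $\vrho \Phi = \vrho$, $\vrho \vone = 1$ is the same as
(\ref{e:rho}).

Start in phase $i$. The epochs $\theta_n$ with $\bar\varphi(\theta_n)
= i$ cut the trajectory into i.i.d.\ cycles. On average, a cycle
contains $\rho_k/\rho_i$ intervals $[\theta_n, \theta_{n+1})$ that
begin in phase~$k$. Its expected sojourn times in $[0,x]$, phase by
phase, are therefore $\vrho M(x)/\rho_i$, and its mean length is
$\vrho \vm/\rho_i < \infty$. On $\mathcal{E}_i$, the first cycle has
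length $\Delta_1$, so the distribution of the cycle length has a
non-zero absolutely continuous component. The limit theorem gives
\[
\vG(x) = (\vrho \vm)^{-1} \vrho M(x)
       = (\vrho \vm)^{-1} \vrho N \Theta^{-1} H(x),
\]
which is (\ref{e:Grho}) by (\ref{e:NTheta}). Finally, $\vrho N
\Theta^{-1}$ is a left null vector of $\Theta U$, hence a multiple of
$\vnu$. This proves (\ref{e:Gnu}), the constant being determined by
$\vG(\infty) \vone = 1$.
\end{proof}

\begin{rem} \em
The constant $\gamma_\rho$ is printed as $2 (\vrho \vm)^{-1}$ in
\cite[Theorem~4.4]{ln15}. The factor 2 is a misprint, as the
right-hand side of (\ref{e:Grho}) has total mass $\gamma_\rho \vrho
\vm$. Also, the inequality in (\ref{e:theta}) is strict
in~\cite{ln15}. The epochs are a.s.\ the same, because $X$ reaches new
minima immediately after any stopping time at which $Z=0$.
\end{rem}

\section{Observations}
\label{s:observation}

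Equation (\ref{e:alphaK}) allows us to write the distribution without
solving (\ref{e:nu}).

\begin{cor}
   \label{t:mixture}
With $\vell = -\valpha (\frac12 \Theta^2 U + D)$, we have
\begin{equation}
   \label{e:mixture}
\vG(x) = \frac{\vell \Omega^{-1} + \valpha \Theta (I - e^{Kx}) \Theta^{-1}}
{1 + \vell \Omega^{-1} \vone}.
\end{equation}
\end{cor}

\begin{proof}
By (\ref{e:alphaK}), $\vell = -\frac12 \valpha \Theta K \Theta =
\frac{c}{2} \vnu \Theta$ and $c \, \vnu (-K)^{-1} = \valpha \Theta$.
The numerator is thus $\frac{c}{2} \vnu H(x)$, and the denominator is
its total mass.
\end{proof}

The second term in the numerator is the stationary distribution of the
regulated MMBM, and $\vell$ is the long-run growth rate of $\vr(t)$
(see \cite[Section~6]{ln15}). This points to another way of avoiding
fluid queues: one might quote these two quantities and combine them
through (\ref{e:clock}), in the spirit of Harrison and
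Lemoine~\cite{hl81}.

That route is short only if its ingredients are not counted. The
distribution of the regulated MMBM is obtained by time reversal and
first passage theory in Rogers~\cite{roger94} and
Asmussen~\cite{asmus95}, by fluid approximation in Latouche and
Nguyen~\cite{ln13}, and from potential measures in
Ivanovs~\cite{ivano13}. The existence and the value of the growth rate
are separate results \cite{ak00,dikm10}. Even then, one has only the
time averages of $(Y, \bar\varphi)$, and a further argument, like the
one in the proof of Theorem~\ref{t:main}, is needed for the limit
(\ref{e:G}) to exist.

In our proof, steps (b) and (c) of Lemma~\ref{t:cycle} take the place
of the results about the regulated process. We never have to establish
beforehand that a stationary version exists: $N$ is finite by
inspection, and the finiteness of $\vm$ is read off the formula for
$M(x)$. Step~(a) supplies irreducibility and aperiodicity. It also
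identifies $\vrho$ and $M(x)$, which are obtained as limits in
Lemmas~4.1 and~4.3 of~\cite{ln15}.

\section{Concluding remarks}
\label{s:conclusion}

The argument explains why the exponential $e^{Kx}$ is the same with or
without stickiness. In (b) and (c) we have $p=0$, so the constants
$\omega_i$ enter only through the stopping time $\tau$, and all we use
about $\tau$ is that it is finite, that $Z(\tau)=0$ and that
$\E[\vr(\tau)]$ is finite. For any such stopping time, the expected
occupation density of $(Z,\varphi)$ up to $\tau$ is $2 \E[\vr(\tau)]
\Theta^{-1} e^{Kx} \Theta^{-1}$. The change of clock merely adds the
mass $\E[\vr(\tau)] \Omega^{-1}$ at level zero.

We have not considered the variant in \cite[Section~7]{ln15}, where
the phase is resampled at the boundary. That process is defined as a
limit of fluid queues, not by a change of clock, and it is the subject
of a separate theorem there.

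\end{document}
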